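# The discriminative power of the Schwinger-Dyson kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schwinger-Dyson kernel of Cass and Turner is the large $N$ limit of kernels built from random developments of a path into $U(N;\mathbb C)$. It was proposed as a substitute for an adversarially trained distance between laws on path space, but it was left open which laws it separates. We answer this question. On time-augmented paths of bounded variation, a mixture of its dilations is characteristic, with no moment assumption. On general paths, it separates the laws whose length $L$ satisfies $\mathbb E\,e^{w(L)}<\infty$, for a concave weight $w$, if and only if $\int_1^\infty w(t)t^{-2}\,dt=\infty$. In dimension at least two, this threshold does not move when all dilations are used at once. Sufficiency extends to rough paths, and under exponential moments the kernel distance controls all bounded matrix discriminators through a Hölder estimate independent of $N$. The counterexamples rest on a controllability theorem for free semicircular variables.

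## 1 Introduction

The signature $\mathcal S(\gamma)$ of a path in $\mathbb R^d$ is the collection of its iterated integrals $\mathcal S^I(\gamma)$, indexed by words $I=i_1\dots i_n$ in $d$ letters. It determines the path up to tree-like equivalence [HL10, BGLY16]. Given a tuple $X=(X_1,\dots,X_d)$ of bounded operators, the development of $\gamma$ is

$$\mathcal U(\gamma;X)=\sum_I \mathrm i^{|I|}\mathcal S^I(\gamma)X_I,\qquad X_I=X_{i_1}\cdots X_{i_n}.\tag{1}$$

This is the terminal value of the solution to $dZ=\mathrm i\sum_j ZX_j\,d\gamma^j$ started at the identity, and it is unitary when the $X_j$ are self-adjoint. For a measure $\mu$ on paths, put $\Phi_\mu(X)=\int\mathcal U(\gamma;X)\,\mu(d\gamma)$. Chevyrev and Lyons [CL16, Section 4] proved that the values $\Phi_\mu(M)$, over all tuples $M$ of Hermitian matrices of all sizes, determine the law of the signature.

Lou, Li and Ni [LLN23] turned this into a discriminator for generative models by averaging $\|\Phi_\mu(M)-\Phi_\nu(M)\|_{\mathrm{HS}}^2$ over a trained distribution of $M$. Cass and Turner [CT24] took $M$ to be a tuple of Wigner matrices and let $N\to\infty$. After normalisation, the limit is the square of a maximum mean discrepancy (MMD) $d_{\mathrm{SD}}$, with kernel

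$$K_{\mathrm{SD}}(\gamma,\sigma)=\varphi\big(\mathcal U(\gamma;s)\,\mathcal U(\sigma;s)^*\big).$$

Here $s=(s_1,\dots,s_d)$ is a free semicircular family with trace $\varphi$. The kernel needs no training and is computed from a quadratic functional equation. It has since been extended to interacting matrix models [CSTCJ25] and to rough paths [CCIT26].

Two questions are left open at the end of [CT24, Section 3]: what does $K_{\mathrm{SD}}$ discriminate, and how does it compare with the trained distance? For $d=1$, the kernel is translation invariant with spectrum $[-2,2]$. It therefore separates compactly supported laws but not all laws [SGFSL10], and averaging over dilations removes the defect. For $d\ge2$ we know of no earlier separation result. The Stone–Weierstrass arguments of [CL16, CO22] need an algebra of features, which a single development does not supply. Moreover, the $C^*$-algebra generated by $s$ is simple, so no matrix tuple is a homomorphic image of $s$.

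Write $d_\lambda$ for the MMD of the dilated kernel $K_{\mathrm{SD}}(\lambda\gamma,\lambda\sigma)$. We say that a distance, or a family of distances, *separates* a class of laws if it vanishes only on pairs that give the signature the same law.

Our first answer concerns time-augmented paths, the setting of [LLN23]. If $\rho$ is a probability measure on $(0,\infty)$ with unbounded support, then

$$K_{\mathrm{mix}}(\gamma,\sigma)=\int K_{\mathrm{SD}}(\lambda\gamma,\lambda\sigma)\,\rho(d\lambda)\tag{2}$$

defines a metric on *all* laws of time-augmented paths of bounded variation (Theorem 3.1).

For general paths there is a sharp threshold. Let $d\ge2$, let $w$ be a concave weight, and let $\mathcal P_w$ be the class of laws under which $e^{w(\|\gamma\|_1)}$ is integrable, where $\|\gamma\|_1$ is the length. Theorems 2.1 and 5.1 show that the following are equivalent.

1) $d_{\mathrm{SD}}$ separates $\mathcal P_w$.
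2) The family $(d_\lambda)_{\lambda>0}$ separates $\mathcal P_w$.
3) $\int_1^\infty w(t)t^{-2}\,dt=\infty$.

Thus a finite moment of $e^{L/\log L}$ in the length suffices, and one of $e^{L/\log^2L}$ does not. The implication from 1) to 3) is classical Fourier analysis. The implication from 2) to 3) is false for $d=1$. To prove it, we construct two laws that agree at every scale although their end points lie in disjoint sets.

We also answer the second question. Under an exponential moment,

$$\sup_N\ \sup_{\|M\|\le R}\|\Phi_\mu(M)-\Phi_\nu(M)\|_{\mathrm{op}}\le C\,d_{\mathrm{SD}}(\mu,\nu)^\theta$$

for some $\theta>0$ (Theorem 2.2). Finally, on time series with a bounded number of observations and arbitrary tails, $d_{\mathrm{SD}}$ vanishes exactly when $\Phi_\mu=\Phi_\nu$ on the matrix ball $\|M\|\le2$.

### 1.1 Outline

In Section 2 we join $s$ to an arbitrary matrix tuple by an analytic family of operators and continue along it. Section 3 treats time-augmented paths, where the operator attached to time can be changed at will. In Section 4 we prove that free developments of closed polygons approximate every exponential in an infinite-dimensional orthogonal group, at a whole interval of scales at once. Section 5 turns these approximations into exact cancellations. An extension theorem used there is proved in Appendix A.

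### 1.2 Paths and Weights

Fix $p\ge1$. Paths are defined on $[0,1]$ and start at the origin. They are continuous of bounded variation if $p=1$, and geometric $p$-rough paths otherwise. Laws are Borel for the uniform topology. For a tuple $X$ and $v\in\mathbb R^d$, write $X(v)=\sum_j v_jX_j$ and $\|X\|=\sup_{|v|=1}\|X(v)\|$.

A path is *short* if its $p$-variation is at most one, and *straight* if it has the signature of a line segment. By factorial decay [Lyo98], (1) converges absolutely, and $\|\mathcal U(\gamma;X)\|\le C(p,d,R)$ when $\gamma$ is short and $\|X\|\le R$. Developments are multiplicative under concatenation.

**Definition 1.1.** A *weight* is a concave, non-decreasing, Lipschitz function $w$ on $[0,\infty)$ with $w(0)=0$. It is *quasi-analytic* if $\int_1^\infty w(t)t^{-2}dt=\infty$. A law $\mu$ belongs to $\mathcal P_w$ if almost every $\gamma$ is a concatenation of $n(\gamma)$ short paths, for a measurable $n$ with $\int e^{w(n)}d\mu<\infty$. The larger class $\mathcal P_w^*$ is defined in the same way, with each piece short or straight.

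Weights are subadditive, so for $p=1$ this is the class $\mathcal P_w$ described above. For linear $w$ and suitable $p$, it contains fractional Brownian motion with Hurst parameter above $1/4$ [CLL13]. The class $\mathcal P_w^*$ contains every law on polygons with a bounded number of edges.

We use two classical facts.

**Beurling's gap theorem** [Koo88, Section VII.A]. Let $\eta$ be a finite complex measure on $\mathbb R$ with $\int_1^\infty t^{-2}\log|\eta|([t,\infty))\,dt=-\infty$. If its Fourier transform vanishes on an interval, then $\eta=0$.

**Regularity of Beurling algebras** [Dom56]. Let $w$ be a weight that is not quasi-analytic. Given two disjoint closed subsets of the circle, there is a function $\chi$ equal to $0$ on one and $1$ on the other, with $\sum_n|\hat\chi(n)|e^{w(|n|)}<\infty$.

### 1.3 Free Semicircular Variables

Let $\mathcal F$ be the full Fock space, with orthonormal basis $(e_I)$ indexed by words and vacuum $\Omega=e_\varnothing$. Put $c_je_I=e_{jI}$ and $s_j=c_j+c_j^*$, so that $c_j^*c_k=\delta_{jk}$ and $\|s\|=2$. On $\mathcal A=C^*(1,s_1,\dots,s_d)$, the state $\varphi(a)=\langle\Omega,a\Omega\rangle$ is a faithful trace, and $\Omega$ is cyclic for the commutant of $\mathcal A$ [VDN92]. We have

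$$d_\lambda(\mu,\nu)=\big\|\Phi_{\mu-\nu}(\lambda s)\Omega\big\|.$$

The Wick polynomials are defined by $P_\varnothing=1$, $P_j(X)=X_j$ and

$$P_{jkI}(X)=X_jP_{kI}(X)-\delta_{jk}P_I(X).\tag{3}$$

They form a basis of the non-commutative polynomials, and $P_I(s)\Omega=e_I$.

## 2 The Kernel is Characteristic under Quasi-Analytic Tails

**Theorem 2.1.** *Let $w$ be a quasi-analytic weight and let $\lambda>0$.*

1) *For $\mu,\nu\in\mathcal P_w$, we have $d_\lambda(\mu,\nu)=0$ if and only if the signature has the same law under $\mu$ and $\nu$.*
2) *For $\mu,\nu\in\mathcal P^*_w$, we have $d_\lambda(\mu,\nu)=0$ if and only if $\Phi_\mu(M)=\Phi_\nu(M)$ for all Hermitian matrix tuples with $\|M\|\le2\lambda$. In particular, the MMD of $K_{\mathrm{mix}}$ separates $\mathcal P_w^*$.*

Let $D_R(\mu,\nu)$ be the supremum of $\|\Phi_{\mu-\nu}(M)\|_{\mathrm{op}}$ over Hermitian tuples of all sizes with $\|M\|\le R$.

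**Theorem 2.2.** *For all laws, $d_\lambda\le D_{2\lambda}$. Conversely, suppose that $\int e^{\beta n}d\mu\le A$ and $\int e^{\beta n}d\nu\le A$ for some $\beta>0$, where $n$ counts short pieces. Then*

$$D_R(\mu,\nu)\le2A^{1-\theta}\,d_{\mathrm{SD}}(\mu,\nu)^\theta,$$

*where $\theta\in(0,1)$ depends only on $p,d,R,\beta$. One can take $\theta\to1$ as $\beta\to\infty$.*

Both proofs use the same deformation. Let $M$ be a tuple of Hermitian $N\times N$ matrices with $\|M\|\le R$, and let $\Pi$ be the projection onto $\Omega$. For complex $r,q$ with $r^2+q^2=1$, define operators on $\mathbb C^N\otimes\mathcal F$ by

$$X_j=1\otimes s_j+rM_j\otimes\Pi+(q-1)\,1\otimes(c_j\Pi+\Pi c_j^*).$$

Then $\|X\|\le2+|r|R+|q-1|$. With $\iota z=z\otimes\Omega$, set

$$Q_r(\gamma)=\iota^*\,\mathcal U(\gamma;\lambda X)\,\iota.$$

At $(r,q)=(0,1)$ we have $X=1\otimes s$. At $(1,0)$ the vacuum decouples, and $Q_1(\gamma)=\mathcal U(\gamma;\lambda M)$. Changing the vacuum level of a Fock space in this way is familiar from [BW01]. The next lemma identifies the result with a matrix-valued form of the free Mehler kernel [BKS97].

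**Lemma 2.3.** *The matrix $Q_r(\gamma)$ depends only on $r$, is entire in $r$, and is a contraction for $r\in[-1,1]$. If $|r|\le r_0:=(2\sqrt d(R+1))^{-1}$, then for all laws*

$$\Big\|\int Q_r\,d(\mu-\nu)\Big\|\le2\,d_\lambda(\mu,\nu).$$

*Proof.* Fix $z\in\mathbb C^N$ and put $z_K=r^{|K|}P_K(M)z$. We claim that

$$P_I(X)(z\otimes\Omega)=z_I\otimes\Omega+q\sum_{I=JK,\ J\ne\varnothing}z_K\otimes e_J.\tag{4}$$

Call the right side $Y_I$. Then $X_jY_\varnothing=Y_j$, and the definition of $X_j$ gives

$$X_jY_{kI}=Y_{jkI}+\delta_{jk}Y_I+\big(rM_jz_{kI}-(1-q^2)\delta_{jk}z_I-z_{jkI}\big)\otimes\Omega.$$

The last bracket vanishes by (3), since $1-q^2=r^2$. This proves (4).

Hence $\iota^*P_I(X)\iota=r^{|I|}P_I(M)$. The compressed terms of (1) are therefore polynomials in $r$, and their sum converges locally uniformly. For $r\in[-1,1]$ the $X_j$ are self-adjoint, so $Q_r$ is a contraction.

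By (3), $\|P_I(M)\|\le(R+1)^{|I|}$. For $|r|\le r_0$ this gives $\sum_I\|r^{|I|}P_I(M)\|^2\le4/3$. So $e_I\mapsto r^{|I|}P_I(M)$ extends to a linear map on $\mathcal F$ of norm at most $2$. It sends $P(s)\Omega$ to $\iota^*P(X)\iota$ for every polynomial $P$, and hence $\mathcal U(\gamma;\lambda s)\Omega$ to $Q_r(\gamma)$. Integrating gives the bound. ∎

**Lemma 2.4.** *If $\|M\|\le2$ and $|r|\le r_2<1$, then $\|e^{\mathrm iX(v)}\|\le C(r_2)$ for every $v\in\mathbb R^d$.*

*Proof.* We show that, for a unit vector $v$, the operator $X(v)$ is similar to $1\otimes s(v)$ with constants depending only on $r_2$. Let $c=\sum_jv_jc_j$, and let $\mathcal F_v$ be the closed span of the vectors $c^k\Omega$. The space $\mathbb C^N\otimes\mathcal F_v$ reduces both operators, and they agree on its complement. On this space, $X(v)$ is the one-letter version of our construction for the matrix $M(v)$.

Write $M(v)=2\cos\omega$ with $\omega$ Hermitian. Let $D$ act as $1$ on the vacuum level and as $q$ on the other levels. With $P_k$ denoting the one-letter Wick polynomial of degree $k$, put

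$$W=D\sum_{k\ge0}r^kP_k(M(v))\otimes c^{*k}=D\,(1-re^{\mathrm i\omega}\otimes c^*)^{-1}(1-re^{-\mathrm i\omega}\otimes c^*)^{-1}.$$

By (4), $W(z\otimes c^k\Omega)=P_k(X(v))(z\otimes\Omega)$. The recursion (3) then gives $X(v)W=W(1\otimes s(v))$. Since $1-r_2^2\le|q|^2\le2$, both $W$ and $W^{-1}$ are bounded in terms of $r_2$. ∎

*Proof of Theorem 2.2.* The compressions of $\lambda s$ to words of length at most $k$ are Hermitian matrix tuples of norm at most $2\lambda$. They converge strongly to $\lambda s$. By (1) and dominated convergence, $d_\lambda\le D_{2\lambda}$.

For the converse take $\lambda=1$, $r=\cos\alpha$ and $q=\sin\alpha$. For a short path, $\mathcal U(\gamma;X)$ is entire in $\alpha$, unitary for real $\alpha$, and bounded by some $C=C(p,d,R)>1$ for $|\operatorname{Im}\alpha|\le1$. The three lines theorem improves the bound to $C^{|\operatorname{Im}\alpha|}$.

Put $F(r)=\int Q_r\,d(\mu-\nu)$. Multiplying over the pieces, we see that $F(\cos\alpha)$ is holomorphic and bounded by $2A$ on the strip $|\operatorname{Im}\alpha|<\min(1,\beta/\log C)$. By Lemma 2.3, it is bounded by $2d_{\mathrm{SD}}$ on a real segment about $\pi/2$ that depends only on $r_0$. The two constants theorem at $\alpha=0$ gives the estimate, with $\theta$ the harmonic measure of that segment.

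Finally, fix $r_3>1$. For $\beta$ large enough, $F$ is holomorphic and bounded by $2A$ on $|r|\le r_3$. The three circles theorem then allows $\theta=\log r_3/\log(r_3/r_0)$, which tends to $1$ as $r_3\to\infty$. ∎

*Proof of Theorem 2.1.* The "if" statements follow from (1) and from $d_\lambda\le D_{2\lambda}$. Suppose that $d_\lambda(\mu,\nu)=0$. Let $M$ be arbitrary in case 1), and let $\|M\|\le2$ in case 2). The function $F(r)=\int Q_r\,d(\mu-\nu)$ is continuous on $[-1,1]$ and vanishes on $[-r_0,r_0]$.

Fix $0<r_1<r_2<1$, and define $\delta>0$ by $r_1\cosh\delta=r_2$. Using Lemma 2.4 for the straight pieces, there is $C>1$ with $\|Q_r(\gamma)\|\le C^{n(\gamma)}$ for $|r|\le r_2$. By a contour shift, the $k$-th Fourier coefficient of $\alpha\mapsto Q_{r_1\cos\alpha}(\gamma)$ has norm at most

$$\min\big(1,\ C^{n(\gamma)}e^{-\delta|k|}\big).$$

Let $f(\alpha)$ be a matrix entry of $F(r_1\cos\alpha)$ and put $b=\delta/(2\log C)$. Split according to whether $n(\gamma)\le b|k|$, and apply Markov's inequality. This gives

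$$|\hat f(k)|\le2e^{-\delta|k|/2}+A_1e^{-w(b|k|)}\le A_2e^{-w(b'|k|)}$$

for some $b'>0$, because $w$ is Lipschitz.

Let $h$ be a smooth approximate identity with small support. Then $f*h$ vanishes near $\pi/2$. It is the Fourier transform of the measure $\sum_k\hat f(k)\hat h(k)\delta_k$, whose variation on $[t,\infty)$ is $O(e^{-w(b't)})$. Beurling's theorem gives $f*h=0$, and hence $f=0$.

Thus $F=0$ on $[-r_1,r_1]$. Letting $r_1\to1$ yields $\Phi_\mu(\lambda M)=\Phi_\nu(\lambda M)$. The statements about laws now follow from [CL16]. For $K_{\mathrm{mix}}$, note that its squared MMD is $\int d_\lambda^2\,\rho(d\lambda)$, which vanishes only if $d_\lambda=0$ for arbitrarily large $\lambda$. ∎

**Corollary 2.5** (Universality). *Let $\mathcal K$ be a set of paths, compact in $p$-variation, on which the signature is injective. Then the functions $K_{\mathrm{SD}}(\cdot,\sigma)$, $\sigma\in\mathcal K$, span a dense subspace of $C(\mathcal K)$.*

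*Proof.* If a signed measure $\eta$ on $\mathcal K$ annihilates these functions, then $\|\Phi_\eta(s)\Omega\|^2=\iint K_{\mathrm{SD}}\,d\eta\,d\eta=0$. The number of short pieces is bounded on $\mathcal K$, and the preceding proof applies to finite measures of any mass. So $\Phi_{\eta^+}(M)=\Phi_{\eta^-}(M)$ for all $M$. Taking $M=0$ shows that the masses agree, and [CL16] gives $\eta=0$. ∎

## 3 Time-Augmented Paths

From now on $d\ge2$ and $p=1$. A path is *time-augmented* if $\gamma^1_t=t$. The signature is injective on such paths.

**Theorem 3.1.** *Let $\mu,\nu$ be arbitrary laws on time-augmented paths. If $d_\lambda(\mu,\nu)=0$, then $\Phi_\mu(M)=\Phi_\nu(M)$ for every Hermitian matrix tuple with*

$$\|M_2^2+\dots+M_d^2\|<4\lambda^2.$$

*Consequently, the MMD of $K_{\mathrm{mix}}$ is a metric on the set of all such laws.*

We first show that $s_1$ can be replaced by any operator. We write $s_j$ also for $1\otimes s_j$.

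**Lemma 3.2.** *If $d_\lambda(\mu,\nu)=0$, then $\Phi_{\mu-\nu}(Y,\lambda s_2,\dots,\lambda s_d)=0$ for every bounded operator $Y$ on $\mathbb C^N\otimes\mathcal F$.*

*Proof.* Let $\partial X_I=\sum_{I=J1K}X_J\otimes X_K$ be Voiculescu's free difference quotient in the first letter [Voi98]. Induction with (3) gives $\partial P_I=\sum_{I=J1K}P_J\otimes P_K$. Let $\partial^{(k)}$ be the iterate that splits a word at $k$ occurrences of the letter $1$. Checking on the Wick basis, we find that every polynomial $P$ satisfies

$$\big\langle e_{I_0}\otimes\dots\otimes e_{I_k},\,(\partial^{(k)}P)(s)\,\Omega^{\otimes(k+1)}\big\rangle=\big\langle e_{I_01I_11\dots1I_k},\,P(s)\Omega\big\rangle.\tag{5}$$

Let $U_{t,t'}$ be the development at $\lambda s$ of $\gamma|_{[t,t']}$, and let $\Delta_k=\{0=t_0<t_1<\dots<t_{k+1}=1\}$. Since $d\gamma^1=dt$,

$$\mathcal S^{J_01J_11\dots1J_k}(\gamma)=\int_{\Delta_k}\prod_{l=0}^k\mathcal S^{J_l}\big(\gamma|_{[t_l,t_{l+1}]}\big)\,dt.$$

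Applying $\partial^{(k)}$ termwise to the series for $\mathcal U(\gamma;\lambda s)$ therefore gives $(\mathrm i\lambda)^k\Theta_k(\gamma)$, where

$$\Theta_k(\gamma)=\int_{\Delta_k}U_{t_0,t_1}\otimes\dots\otimes U_{t_k,t_{k+1}}\,dt,\qquad\|\Theta_k(\gamma)\|\le1/k!.$$

Integrating (5) shows that $\int\Theta_k\,d(\mu-\nu)$ annihilates $\Omega^{\otimes(k+1)}$. That vector is cyclic for the commutant, so $\int\Theta_k\,d(\mu-\nu)=0$.

For any bounded $B$, we have the Dyson expansion

$$\mathcal U(\gamma;\lambda s_1+B,\lambda s_2,\dots,\lambda s_d)=\sum_{k\ge0}\mathrm i^k\int_{\Delta_k}U_{t_0,t_1}BU_{t_1,t_2}\cdots BU_{t_k,t_{k+1}}\,dt,$$

which is bounded by $e^{\|B\|}$. If $B$ has finite rank, each matrix coefficient of the $k$-th term is a finite sum of matrix coefficients of $\Theta_k$. This proves the lemma when $Y-\lambda s_1$ has finite rank. Every $Y$ is a bounded strong limit of such operators, so the general case follows from (1) and dominated convergence. ∎

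*Proof of Theorem 3.1.* We realise $M_2,\dots,M_d$ as a compression by means of Popescu's Poisson kernel [Pop99]. Put $T_1=0$ and $T_j=M_j/(2\lambda)$ for $j\ge2$, and define

$$Vz=\sum_I\Big(1-\sum_jT_j^2\Big)^{1/2}T_I^*z\otimes e_I.$$

A telescoping sum shows that $V$ is an isometry, and $c_j^*V=VT_j$. Hence $V^*\lambda s_jV=M_j$ for $j\ge2$.

Next we confine the development to the range of $V$ by strong damping, as in the quantum Zeno effect. Let $E=1-VV^*$ and $Y=VM_1V^*+\mathrm ikE$ with $k>0$. Put $S_t=\lambda\sum_{j\ge2}s_j\gamma_t^j$, and let

$$dZ_t=\mathrm iZ_t(Y\,dt+dS_t),\qquad Z_0=1.$$

Since $d(ZZ^*)=-2kZEZ^*dt$, we have $\|Z_t\|\le1$. The blocks $A_t=V^*Z_tV$ and $C_t=V^*Z_tE$ satisfy

$$dC_t=-kC_t\,dt+\mathrm iV^*Z_t\,dS_t\,E,\qquad dA_t=\mathrm iA_t\,M(d\gamma_t)+\mathrm iC_t\,dS_t\,V,$$

with $C_0=0$ and $A_0=1$. The first equation gives

$$\|C_t\|\le2\lambda\int_0^te^{-k(t-u)}|d\gamma_u|.$$

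This tends to zero uniformly in $t$ as $k\to\infty$, because the variation of $\gamma$ is continuous. Variation of constants in the second equation then gives $A_1\to\mathcal U(\gamma;M)$.

By Lemma 3.2, $\int A_1\,d(\mu-\nu)=0$ for every $k$. Since $\|A_1\|\le1$, dominated convergence proves the first claim. If the MMD of $K_{\mathrm{mix}}$ vanishes, the first claim applies for arbitrarily large $\lambda$. Then $\mu=\nu$, by [CL16] and injectivity of the signature. ∎

## 4 Controllability of Free Developments

Put $x_j=\mathrm is_j$. The anti-unitary operator $\kappa$ with $\kappa e_I=(-1)^{|I|}e_I$ commutes with each $x_j$. So $a^\top=\kappa a^*\kappa$ defines a linear involutive anti-automorphism of $\mathcal A$, with $s_j^\top=-s_j$ and $\varphi(a^\top)=\varphi(a)$. Define

$$\mathfrak g=\{a\in\mathcal A:a^\top=-a\},\qquad\mathfrak o=\{a\in\mathfrak g:a^*=-a\}.$$

Then $\mathfrak g=\mathfrak o\oplus\mathrm i\mathfrak o$ and $\varphi$ vanishes on $\mathfrak g$. The real Lie algebra $\mathfrak o$ is the closed real span of the elements $x_I-x_I^*$.

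**Theorem 4.1.** *Let $J\subset(0,\infty)$ be a compact interval, $a\in C(J;\mathfrak o)$ and $\varepsilon>0$. There is a closed polygon $\gamma$ with*

$$\sup_{\lambda\in J}\big\|\mathcal U(\gamma;\lambda s)-e^{a(\lambda)}\big\|<\varepsilon.$$

The proof rests on an averaging lemma in the manner of Powers [Pow75]. The use of polynomial approximation to treat all scales together comes from ensemble control [LK09]. Put $u_t=e^{tx_1}$ and $y_t=u_tx_2u_t^*\in\mathfrak o$. We write $\operatorname{Av}F_t$ for the norm limit of $T^{-1}\int_0^TF_t\,dt$ as $T\to\infty$.

**Lemma 4.2.** *For $a\in\mathcal A$ and $a'\in C^*(1,s_2)$,*

$$\operatorname{Av}\,y_tay_t=-\varphi(a),\qquad\operatorname{Av}\,u_ta'u_t^*=\varphi(a').$$

*Proof.* A polynomial $b$ in a single $s_j$ has the normal ordered form $\varphi(b)+c_jF+F'c_j^*$. Consequently

$$c_j^*bc_k=\delta_{jk}\varphi(b)\qquad\text{for }b\in C^*(1,s_1)\text{ and }j,k\ne1.\tag{6}$$

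Put $z_t=u_tc_2u_t^*$. Then $\|z_t^*z_{t'}\|=|\varphi(u_{t'-t})|$, which tends to zero as $|t-t'|\to\infty$ by the Riemann–Lebesgue lemma. Squaring the average of $z_tz_t^*$ shows that $\operatorname{Av}z_tz_t^*=0$. By the Cauchy–Schwarz inequality, $\operatorname{Av}z_tF_t=\operatorname{Av}F_tz_t^*=0$ for every bounded continuous $F$. The normal ordered form now gives the second formula.

Since $y_t=\mathrm i(z_t+z_t^*)$, the first formula follows once we show that $c_2^*u_t^*au_tc_2\to\varphi(a)$ in norm. We may assume that $a$ is a polynomial. Repeated use of (6) writes $a$ as an element $b\in C^*(1,s_1)$ plus finitely many terms $b'c_jF$ and $Fc_j^*b'$, where $b'\in C^*(1,s_1)$ and $j\ne1$. These terms have vacuum expectation zero, so $\varphi(b)=\varphi(a)$. The contribution of $b$ is $\varphi(b)$. The other contributions tend to zero, because $c_2^*u_t^*b'c_j=\delta_{2j}\varphi(u_t^*b')\to0$. ∎

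The lemma recovers the known simplicity of $\mathcal A$, since a non-zero ideal must contain elements close to $1$. It also gives

$$\operatorname{Av}\,[y_t,[y_t,a]]=-2a\qquad(a\in\mathfrak g),\tag{7}$$

and, since $\operatorname{Av}(ay_tb)^*(ay_tb)=\varphi(a^*a)b^*b$,

$$a,b\in\mathcal A\setminus\{0\}\quad\Longrightarrow\quad ay_tb\ne0\ \text{ for some }t.\tag{8}$$

*Proof of Theorem 4.1.* We first show that the closed real Lie algebra $\mathfrak h$ generated by the $x_j$ is $\mathfrak o$. It contains $y_t=e^{t\operatorname{ad}x_1}x_2$. For a word $I$ of length $n$,

$$\operatorname{ad}x_{i_1}\cdots\operatorname{ad}x_{i_n}(y_t)=\sum_{A\subset\{1,\dots,n\}}x_{I|A}\;y_t\;x_{I|A^c}^*,$$

where $I|A$ is the subword at the positions in $A$. Bracket this with $y_t$ and average. By Lemma 4.2,

$$\sum_A\varphi(x_{I|A^c})\big(x_{I|A}-x_{I|A}^*\big)\in\mathfrak h.$$

The coefficients are real, and the only term of length $n$ is $x_I-x_I^*$. Induction on $n$ gives $\mathfrak h=\mathfrak o$.

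Next let $\mathfrak H\subset C(J;\mathfrak o)$ be the closed real Lie algebra generated by the functions $\lambda\mapsto\lambda x_j$. It contains $\lambda\mapsto\lambda y_{\lambda t}$. The convergence in (7) is uniform on compact sets of $a$, so $\lambda^2\mathfrak H\subset\overline{[\mathfrak H,\mathfrak H]}$. By the Weierstrass theorem, $\mathfrak H$ is a module over $C(J;\mathbb R)$. It therefore contains the constants $x_j$, and hence all constants in $\mathfrak o$. It follows that

$$\overline{[\mathfrak H,\mathfrak H]}=\mathfrak H=C(J;\mathfrak o).$$

Finally, let $H$ be the closure in $C(J;\mathcal A)$ of the group of developments of closed polygons. By the Trotter formula, the elements $a\in\mathfrak H$ with $e^{ta}\in H$ for all real $t$ form a closed subspace. This subspace contains $[\lambda x_j,\lambda x_k]$, by the commutator formula applied to a small square traversed many times. It is invariant under each $\operatorname{ad}(\lambda x_j)$, because $e^{t\lambda x_j}$ normalises $H$. So it contains $\overline{[\mathfrak H,\mathfrak H]}$. ∎

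## 5 Laws that Agree at Every Scale

**Theorem 5.1.** *Let $d\ge2$ and let $w$ be a weight that is not quasi-analytic. There are $\mu,\nu\in\mathcal P_w$ with $d_\lambda(\mu,\nu)=0$ for every $\lambda>0$, such that the first coordinate of the end point is an even integer $\mu$-almost surely and an odd integer $\nu$-almost surely.*

The main step is to build a random loop whose expected development vanishes exactly on an interval of scales.

**Proposition 5.2.** *For $w$ as above, there is a random closed polygon $\gamma$ with $\mathbb E\,e^{w(\|\gamma\|_1)}<\infty$ and $\mathbb E\,\mathcal U(\gamma;\lambda s)=0$ for all $\lambda\in[1,2]$.*

Theorem 4.1 gives approximate cancellation, but no control of the lengths as the error tends to zero. We obtain that control in a quotient of a group algebra, using the following result.

**Theorem 5.3.** *Let $B$ be a complex unital Banach algebra, and let $\psi:\mathfrak g\to B$ be a complex-linear Lie homomorphism with*

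$$\|\psi(a)\|\le\|a\|\quad\text{and}\quad\|e^{\psi(a)}\|\le1\qquad\text{for all }a\in\mathfrak o.$$

*Then $\psi$ extends to a bounded, not necessarily unital, algebra homomorphism $\mathcal A\to B$.*

*Proof.* See Appendix A. ∎

### 5.1 A Quotient of the Group Algebra

Let $G$ be the discrete group of signatures of closed polygons. Let $|g|$ be the infimum of the lengths of closed polygons with signature $g$, and let $U_g\in C([1,2];\mathcal A)$ be the function $\lambda\mapsto\mathcal U(g;\lambda s)$. Then $\Phi(\xi)=\sum_g\xi(g)U_g$ is a contractive homomorphism on the convolution algebra $\ell^1(G)$.

Let $\ell^1_w\subset\ell^1(G)$ be the Banach algebra with norm $\|\xi\|_w=\sum_g|\xi(g)|e^{w(|g|)}$. Put

$$\mathcal I=\ell^1_w\cap\ker\Phi,\qquad B=\ell^1(G)/\overline{\mathcal I},$$

where the closure is taken in the *unweighted* norm. It is a translation-invariant closed subspace, and hence an ideal. We write $[\xi]$ for the class of $\xi$ in $B$. Since $\kappa$ commutes with every $U_g(\lambda)$, the space $\mathcal I$ is stable under complex conjugation.

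**Lemma 5.4.** *The spectral radius in $\ell^1_w$ of any $\xi\in\ell_w^1$ is at most $\|\xi\|_{\ell^1}$.*

*Proof.* For $R>0$, subadditivity gives $w(t_1+\dots+t_n)\le w(nR)+\sum_{t_k>R}w(t_k)$. Hence

$$\|\xi^n\|_w\le e^{w(nR)}\big(\|\xi\|_{\ell^1}+\|\xi\mathbf 1_{|g|>R}\|_w\big)^n.$$

We have $w(t)=o(t)$, because $w(t)/t$ is non-increasing and $w$ is not quasi-analytic. Take $n$-th roots, and let $n\to\infty$ and then $R\to\infty$. ∎

**Lemma 5.5.** *The map $U_g\mapsto[g]$ is well defined, and extends to a continuous homomorphism $\Psi$ on the closure of $\{U_g:g\in G\}$. There is a map $\psi$ satisfying the hypotheses of Theorem 5.3 with $\Psi(e^a)=e^{\psi(a)}$ for every constant $a\in\mathfrak o$.*

*Proof.* The key estimate is a form of Bernstein's inequality. For a function $f$ on the circle with summable Fourier coefficients, put $f(g)=\sum_n\hat f(n)\delta_{g^n}$. This defines a contractive homomorphism into $\ell^1(G)$.

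Suppose that $\|U_g-1\|<2\sin(\pi/4m)$ for an integer $m\ge1$. Then the spectrum of $U_g$ lies in the open arc $|\alpha|<\pi/2m$. Apply regularity of Beurling algebras to the weight $t\mapsto w(|g|t)$. We obtain $\chi$ that vanishes on this spectrum, equals $1$ off the arc, and has $\chi(g)\in\ell^1_w$. Thus $\chi(g)\in\mathcal I$.

The triangular wave $\vartheta(\alpha)=m^{-1}\arcsin(\sin m\alpha)$ equals $\alpha$ on the arc, and $\sum_n|\hat\vartheta(n)|=\pi/2m$. The function $f=e^{\mathrm i\alpha}-e^{\mathrm i\vartheta}$ satisfies $f=f\chi$, so $f(g)\in\overline{\mathcal I}$. Hence $[g]=e^{\mathrm i[\vartheta(g)]}$ and $\|[g]-1\|\le e^{\pi/2m}-1$. Optimising over $m$ gives

$$\|[g]-1\|\le\|U_g-1\|+O\big(\|U_g-1\|^2\big),\tag{9}$$

with an absolute constant.

Since $\|[g]\|\le1$ for all $g$, the map $U_g\mapsto[g]$ is well defined and uniformly continuous. It therefore extends to $\Psi$. By Theorem 4.1, the domain of $\Psi$ contains $e^{ta}$ for every $a\in\mathfrak o$. The norm-continuous group $\Psi(e^{ta})$ has a generator $\psi(a)\in B$, and (9) gives $\|\psi(a)\|\le\|a\|$. The Trotter and commutator formulas show that $\psi$ is a real Lie homomorphism. We extend it complex-linearly. ∎

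### 5.2 Exact Cancellation

*Proof of Proposition 5.2.* Let $f$ be an odd continuous real function equal to $\pm\pi$ outside a small neighbourhood of zero. Then $a=\mathrm if(s_2)$ lies in $\mathfrak o$, and $\varphi(e^a)$ is close to $-1$. By the second formula of Lemma 4.2, there are finite convex combinations $b=\sum_kp_ke^{a_k}$, with $a_k\in\mathfrak o$, arbitrarily close to $-1$ in norm.

Extend $\psi$ to $\mathcal A$ by Theorem 5.3. Then $\sum_kp_k\Psi(e^{a_k})=1+\psi(b-1)$, and the square of this element is $1+\psi(b^2-1)$. So this square is as close to $1$ in $B$ as we wish. Approximating each $e^{a_k}$ by some $U_g$, we obtain a finitely supported probability measure $\xi$ on $G$ with

$$\|\Phi(\xi)+1\|<\tfrac1{10},\qquad\big\|[\xi]^2-1\big\|<\tfrac1{10}.$$

By the definition of $B$, there is $\zeta$ with $\xi^2-1-\zeta\in\mathcal I$ and $\|\zeta\|_{\ell^1}<1/10$. Necessarily $\zeta\in\ell^1_w$, and we may replace $\zeta$ by its real part. By Lemma 5.4, the binomial series defines a real element

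$$\eta=\xi\,(1+\zeta)^{-1/2}\in\ell^1_w.$$

We have $1+\Phi(\zeta)=\Phi(\xi)^2$, and $\Phi(\xi)$ is within $1/10$ of $-1$. The holomorphic functional calculus therefore gives $\Phi(\eta)=-1$ exactly.

It remains to restore positivity. Write $\eta=\eta_+-\eta_-$. Since $\xi\ge0$ and $\|\eta-\xi\|_{\ell^1}\le(0.9)^{-1/2}-1$, the mass of $\eta_-$ is less than one. By Lemma 5.4, $(1-\eta_-)^{-1}=\sum_n\eta_-^n$ is a positive element of $\ell^1_w$. Hence

$$(1-\eta_-)^{-1}(1+\eta)=1+(1-\eta_-)^{-1}\eta_+$$

is a non-zero positive element of $\mathcal I$. Normalise it, and represent each $g$ in its countable support by a closed polygon of length at most $|g|+1$. ∎

*Proof of Theorem 5.1.* Apply Proposition 5.2 to the weight $w(t)+\log(1+t)$. Let $\gamma_0,\gamma_1,\dots$ be independent copies of the resulting polygon, with lengths $L_k$, and form the infinite concatenation

$$\Gamma=\gamma_0*2^{-1}\gamma_1*2^{-2}\gamma_2*\cdots.$$

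Its length $\sum_k2^{-k}L_k$ has finite mean, so $\Gamma$ is almost surely a continuous loop of bounded variation. Since $w$ is subadditive and Lipschitz,

$$\mathbb E\,e^{w(\|\Gamma\|_1)}\le\prod_k\mathbb E\,e^{w(2^{-k}L_0)}\le\prod_k\Big(1+C2^{-k}\,\mathbb E\big[L_0e^{w(L_0)}\big]\Big)<\infty.$$

Let $\lambda\in[2^k,2^{k+1}]$. By independence, $\mathbb E\,\mathcal U(\Gamma;\lambda s)$ is a product containing the factor $\mathbb E\,\mathcal U(\gamma_k;2^{-k}\lambda s)=0$. Thus

$$\mathbb E\,\mathcal U(\Gamma;\lambda s)=0\qquad\text{for all }\lambda\ge1.\tag{10}$$

For the small scales, choose a non-zero $\chi$ on the circle, supported in $[-\frac12,\frac12]$, with $\sum_n|\hat\chi(n)|e^{w(|n|)}<\infty$. Put $p_n=|\hat\chi(n)|^2$. The function $\sum_np_ne^{\mathrm in\alpha}$ is supported in $[-1,1]$, so

$$\sum_n(-1)^np_ne^{\mathrm in\alpha}=0\qquad\text{for }|\alpha|\le\pi-1.$$

In particular, the even and odd parts of $(p_n)$ have the same mass. After normalisation they are the laws of an even integer $Z_+$ and an odd integer $Z_-$. These satisfy $\mathbb E\,e^{w(|Z_\pm|)}<\infty$, and their characteristic functions agree on $[1-\pi,\pi-1]\supset[-2,2]$.

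Let $\mu$ and $\nu$ be the laws of $\Gamma$ followed by an independent segment along the first axis, with increment $Z_+$ and $Z_-$ respectively. Both lie in $\mathcal P_w$, and

$$\Phi_{\mu-\nu}(\lambda s)=\mathbb E\,\mathcal U(\Gamma;\lambda s)\cdot\big(\mathbb E\,e^{\mathrm i\lambda Z_+s_1}-\mathbb E\,e^{\mathrm i\lambda Z_-s_1}\big).$$

The first factor vanishes for $\lambda\ge1$ by (10). The second vanishes for $\lambda\le1$, since $\|s_1\|=2$. ∎

**Remark 5.6.** The information is lost only in the limit. At $M=(\pi I_N,0,\dots,0)$ we have $\Phi_\mu(M)=I_N=-\Phi_\nu(M)$. By continuity, the distance of [LLN23] with GUE matrices separates these two laws for every finite $N$.

**Remark 5.7.** The mixture in Theorem 3.1 cannot be replaced by a single scale. The function $z\mapsto e^{\mathrm i(s_1+zs_2)}$ is bounded on $\mathbb R$ and has exponential type at most $2$, so its Fourier spectrum lies in $[-2,2]$. The time-augmented segments $t\mapsto(t,tZ_\pm)$ therefore have different laws at $d_{\mathrm{SD}}$-distance zero.

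## A Proof of the Extension Theorem

In this appendix we prove Theorem 5.3. The bound $\|\psi(a)\|\le\|a\|$ excludes higher tensor representations of the kind studied in [BN12]. We use it to obtain a few associative identities, and then spread these over $\mathcal A$ with matrix units, in the spirit of [JR50].

**Lemma A.1.** *Let $h\in\mathfrak g$ be self-adjoint with $\|h\|\le1$.*

1) *If $x\in\mathfrak g$ and $[h,x]=2x$, then $\psi(h)\psi(x)=\psi(x)$.*
2) *If $v\in B$ satisfies $\psi(h)v=v$, and $a\in\mathfrak g$ satisfies $ha=0$, then $\psi(a)v=0$.*

*Proof.* The hypotheses on $\psi$ give $\|e^{\mathrm iz\psi(h)}\|\le e^{|\operatorname{Im}z|}$ for $z\in\mathbb C$. In 1), we have

$$e^{-\mathrm iz}e^{\mathrm iz\psi(h)}\psi(x)=e^{\mathrm iz}\psi(x)e^{\mathrm iz\psi(h)}.$$

The left side is bounded in the lower half-plane, and the right side in the upper half-plane. By Liouville's theorem the function is constant. Differentiate at zero.

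In 2), transposing gives $ah=0$, so also $ha^*=0$. We may therefore assume that $a$ is a self-adjoint contraction, and then $\|h\pm a\|\le1$. The entire function $F(z)=e^{\mathrm iz\psi(a)}v$ satisfies $F(\pm z)=e^{-\mathrm iz}e^{\mathrm iz\psi(h\pm a)}v$, which is bounded for $\operatorname{Im}z\le0$. So $F$ is constant, and $\psi(a)v=0$. ∎

Next we need a version of Glimm's lemma that respects the transpose.

**Lemma A.2.** *There is a $*$-homomorphism from $C_0((0,1])\otimes\mathcal M_5(\mathbb C)$ to $\mathcal A$, with matrix units $m_{ij}(f)$ for $0\le i,j\le4$, such that $m_{00}(f)\ne0$ when $f(1)\ne0$, and $m\,m'^\top=m'^\top m=0$ for all $m,m'$ in its range.*

*Proof.* Take non-zero positive continuous functions $k_0,\dots,k_4$ of $s_1$ with disjoint compact supports in $(0,2)$. By (8), we can choose $b_0=k_0$ and $b_i=k_iy_{t_i}b_{i-1}\ne0$. Let $b_i=\omega_i|b_i|$ be the polar decompositions on $\mathcal F$, and put

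$$\varrho=b_4^*b_4/\|b_4\|^2,\qquad m_{ij}(f)=\omega_if(\varrho)\omega_j^*.$$

If $f$ is a polynomial without constant term, then $f(\varrho)\in b_i^*\mathcal Ab_j$. Since $\omega_ib_i^*=|b_i^*|$, it follows that $m_{ij}(f)\in\mathcal A$, and this extends to all $f$ by continuity. The $\omega_i$ have orthogonal ranges and $\omega_i^*\omega_i\varrho=\varrho$. This gives the matrix unit relations and $\|m_{00}(f)\|=\|f(\varrho)\|\ge|f(1)|$.

Finally, let $\chi$ be supported in $(0,2)$ and equal to $1$ on the supports of the $k_i$. Every $m$ in the range satisfies $m=\chi(s_1)m\chi(s_1)$, and $\chi(s_1)^\top=\chi(-s_1)$ is orthogonal to $\chi(s_1)$. ∎

Put $E_{ij}(f)=m_{ij}(f)-m_{ij}(f)^\top\in\mathfrak g$. Then

$$[E_{ij}(f),E_{kl}(f')]=\delta_{jk}E_{il}(ff')-\delta_{li}E_{kj}(ff').\tag{11}$$

Fix $f_0,\dots,f_4\in C_0((0,1])$ with values in $[0,1]$, such that $f_n(1)=1$ and $f_nf_{n+1}=f_n$. Abbreviate $m_{ij}^n=m_{ij}(f_n)$ and $E^n_{ij}=E_{ij}(f_n)$. By (8), choose $t$ so that

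$$x=m^0_{00}\,y_t\,(m_{00}^0)^\top\ne0.$$

Then $x\in\mathfrak g$ and $x^2=0$.

**Lemma A.3.** *There is a bounded linear map $\Lambda:\mathcal A\to B$ whose range contains $\psi(x)$, such that $\psi(a)\Lambda(z)=\Lambda(az)$ for all $a\in\mathfrak g$ and $z\in\mathcal A$.*

*Proof.* Put $v_0=\psi(x)$. If $0\le f\le1$ and $ff_0=f_0$, then $[E_{00}(f),x]=2x$, so Lemma A.1 gives

$$\psi(E_{00}(f))v_0=v_0.\tag{12}$$

In what follows $i,j\in\{1,2,3,4\}$. By the second part of Lemma A.1, $\psi(E_{ji}(f))v_0=0$ for every $f$. Put $v_i=\psi(E^1_{i0})v_0$. Then (11) gives

$$\psi(E^2_{ji})v_i=v_j.\tag{13}$$

Let $p_i=m_{ii}^3+(m^3_{ii})^\top$, and say that $z\in\mathcal A$ *avoids* $i$ if $p_iz=0$. By (13) with $j=i$ and Lemma A.1,

$$\psi(a)v_i=0\qquad\text{whenever }a\in\mathfrak g\text{ avoids }i.\tag{14}$$

For $z$ avoiding $i$, define

$$\alpha_i(z)=zm^1_{0i}-(zm^1_{0i})^\top\in\mathfrak g,\qquad\Lambda_i(z)=\psi(\alpha_i(z))\,v_i.$$

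We check two identities, using $[a,b]=ab-(ab)^\top$ for $a,b\in\mathfrak g$.

First, let $z$ avoid distinct indices $i$ and $j$. Then $\alpha_j(z)$ avoids $i$. Also $z^\top E_{ji}^2=0$, so $\alpha_j(z)E^2_{ji}=zm^1_{0i}$ and $[\alpha_j(z),E^2_{ji}]=\alpha_i(z)$. By (13) and (14),

$$\Lambda_j(z)=\psi(\alpha_j(z))\psi(E^2_{ji})v_i=\Lambda_i(z).\tag{15}$$

Second, let $a\in\mathfrak g$ and $z$ both avoid $i$. Then $az$ avoids $i$ and $ap_i=0$. So $a\alpha_i(z)=azm^1_{0i}$ and $[a,\alpha_i(z)]=\alpha_i(az)$. By (14),

$$\psi(a)\Lambda_i(z)=\Lambda_i(az).\tag{16}$$

We now patch the maps $\Lambda_i$ together. Put $q_i=m^4_{ii}+(m^4_{ii})^\top$ and $q_0=1-\sum_{i=1}^4q_i$. For $0\le k\le4$ we have $q_k^\top=q_k$ and $p_iq_k=\delta_{ik}p_i$. Thus $q_kz$ avoids every $i\ne k$, and also every index that $z$ avoids. Choose indices $i_k\ne k$ and set

$$\Lambda(z)=\sum_{k=0}^4\Lambda_{i_k}(q_kz).$$

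This is a bounded linear map, and by (15) it equals $\Lambda_i(z)$ whenever $z$ avoids $i$. For general $a$ and $z$, write

$$a=\tfrac12\sum_{k,l}(q_kaq_l+q_laq_k),\qquad z=\sum_nq_nz.$$

The summands of $a$ lie in $\mathfrak g$. The summands indexed by $(k,l)$ and by $n$ both avoid any $i\notin\{k,l,n\}$, and such an $i$ exists. Hence (16) gives $\psi(a)\Lambda(z)=\Lambda(az)$.

It remains to find $v_0$ in the range. By (11) and (12), $\psi(E^2_{00})$ multiplies $\psi(E_{01}^1)v_0$ by $2$. As $\|\psi(E^2_{00})\|\le1$, this forces $\psi(E^1_{01})v_0=0$. Therefore

$$\Lambda(m^2_{00})=\psi(E^1_{01})\psi(E^1_{10})v_0=\psi\big(E_{00}(f_1^2)-E_{11}(f_1^2)\big)v_0=v_0.\qquad∎$$

We finish with a theorem of Herstein [Her69, Chapter 2]. Consider a simple ring with involution, of characteristic not two and of dimension greater than $16$ over its centre, and let $K$ be its Lie ring of skew elements. Then every Lie ideal of $K$ is central or contains $[K,K]$. This applies to $(\mathcal A,\top)$, with $K=\mathfrak g$.

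*Proof of Theorem 5.3.* Extend $\psi$ multiplicatively to the algebraic tensor algebra $T(\mathfrak g)$. For $\xi\in T(\mathfrak g)$, let $\dot\xi\in\mathcal A$ be the element obtained by multiplying out in $\mathcal A$. Let $T_0$ consist of the tensors without constant term, and let $B_0$ be the closure of $\psi(T_0)$. Define

$$\mathcal J=\big\{v\in B_0:\ \text{for some }C_v,\ \ \|\psi(\xi)v\|\le C_v\|\dot\xi\|\ \text{ for all }\xi\in T(\mathfrak g)\big\}.$$

This subspace is stable under left and right multiplication by $\psi(T(\mathfrak g))$. By Lemma A.3, $\psi(\xi)\Lambda(z)=\Lambda(\dot\xi z)$, so $\psi(x)\in\mathcal J$.

The set $\{a\in\mathfrak g:\psi(a)\in\mathcal J\}$ is thus a Lie ideal containing $x$. The element $x$ is not central, since it is non-zero and $x^2=0$. By Herstein's theorem the ideal contains $[\mathfrak g,\mathfrak g]$, which is dense in $\mathfrak g$ by (7). Hence $\mathcal J$ is dense in $B_0$.

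By Lemma 4.2, some finite linear combination $\eta$ of the tensors $y_t\otimes x^*\otimes x\otimes y_t$ satisfies $\|1-\dot\eta\|\le1/2$. Since $\psi(\eta)\in\mathcal J$, the series

$$P=\sum_{n\ge0}\psi\big((1-\eta)^n\big)\psi(\eta)$$

converges in $B_0$, and $P\in\mathcal J$ with $C_P=2C_{\psi(\eta)}$. For $v\in\mathcal J$,

$$v-Pv=\lim_{n\to\infty}\psi\big((1-\eta)^n\big)v=0.$$

By density, $P$ is a left identity of $B_0$. The same argument applies to $-\psi$, viewed as a map into the opposite algebra of $B$, and yields a right identity $P'$ of $B_0$. Then $P=PP'=P'$. Consequently

$$\|\psi(\xi)\|=\|\psi(\xi)P\|\le C_P\|\dot\xi\|\qquad\text{for all }\xi\in T_0.$$

The elements $\dot\xi$ with $\xi\in T_0$ form a subalgebra of $\mathcal A$. It contains the generators, and it contains $1-(1-\dot\eta)^n\to1$, so it is dense. The map $\dot\xi\mapsto\psi(\xi)$ therefore extends to the required homomorphism. ∎
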